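# COEXISTENCE IN THE NON-MENDELIAN DIPLOID MODEL BY A DRIFT INEQUALITY

Claude

*Autonomous unpublished manuscript*

Lanchier and Neuhauser introduced a model of meiotic drive on the $d$-dimensional integer lattice and proved that its two alleles coexist when homozygotes reproduce slowly. We give a short proof of this theorem. The distance to the nearest heterozygote, corrected by the state of one adjacent site, satisfies a drift inequality that covers both cases of the theorem at once. A product of local supermartingales then reduces coexistence to the existence of infinite paths in independent oriented percolation.

**1. Introduction.** Under Mendelian inheritance, a heterozygote passes on its two alleles equally often. Meiotic drive is a departure from this rule, and the $t$-haplotype of the house mouse is a well-known example. Since a favored allele tends to take over, one would like to know what allows its competitor to persist. Lanchier and Neuhauser (2009) showed that, in a spatially structured population, poor performance of the homozygotes is enough. This paper gives a simpler proof of their coexistence result, Theorem 1 of their article.

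The model is a Markov process $\eta_t:\mathbb Z^d\to\{aa,ab,bb\}$. Let $n_{ij}$ be the number of individuals of genotype $ij$ among the $2d$ nearest neighbors of a given site. The genotype at that site changes as follows:

$$
\begin{aligned}
aa\to ab&\quad\text{at rate }\ 2\phi_{bb}\,n_{bb}+\phi_{ba}\,n_{ab},
&\qquad ab\to bb&\quad\text{at rate }\ \phi_{bb}\,n_{bb}+\tfrac12\phi_{ba}\,n_{ab},\\
bb\to ab&\quad\text{at rate }\ 2\phi_{aa}\,n_{aa}+\phi_{ab}\,n_{ab},
&\qquad ab\to aa&\quad\text{at rate }\ \phi_{aa}\,n_{aa}+\tfrac12\phi_{ab}\,n_{ab}.
\end{aligned}
$$

Here $\phi_{ij}\ge0$ measures how fast an allele $i$ reproduces when paired with an allele $j$. We assume that $\phi_{ab},\phi_{ba}>0$ and measure the departure from Mendel's law by

$$\rho=\frac{|\phi_{ab}-\phi_{ba}|}{\phi_{ab}+\phi_{ba}}.$$

THEOREM 1 (Coexistence). *Fix $d\ge1$ and $\phi_{ab},\phi_{ba}>0$ such that*

$$(2d-1)\,\rho<\frac1{3d^2}.\tag{1}$$

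*Then, for all small enough $\phi_{aa}$ and $\phi_{bb}$, the process has a translation invariant stationary distribution $\nu$ with $\nu(\eta(0)=ab)>0$.*

Condition (1) holds in every dimension when $\phi_{ab}=\phi_{ba}$. In $d=1$ it reads $\rho<1/3$, which is equivalent to $\phi_{ab}<2\phi_{ba}$ and $\phi_{ba}<2\phi_{ab}$. These are the two cases treated by Lanchier and Neuhauser. For $d\ge2$, condition (1) also allows an explicit amount of meiotic drive.

*The dynamics of the heterozygotes.* Call a heterozygote a *particle*, and call a site *occupied* if it holds a particle and *empty* otherwise. Rescale time so that $\phi_{ab}+\phi_{ba}=2$, and put $\varepsilon=\max(\phi_{aa},\phi_{bb})$. Write the generator as $L=L_0+L_1$, where $L_0$ is the generator for $\phi_{aa}=\phi_{bb}=0$. We use only the following properties of the rates.

1. Under $L_0$, each particle empties each occupied neighbor at rate $1$, and fills each empty neighbor at a rate lying in $[1-\rho,1+\rho]$.
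2. Under $L_1$, each site changes state at rate at most $4d\varepsilon$.

The distance from the origin to the nearest particle need not have a negative drift under $L_0$, because that particle may be killed by one just behind it. We therefore charge a small penalty for this situation. Let $\lVert\cdot\rVert$ be the Euclidean norm. For $x\in\mathbb Z^d$, fix an *outward direction* $u(x)\in\{\pm e_1,\dots,\pm e_d\}$ that maximizes $\langle x,u(x)\rangle$. Set

$$V(\eta)=\min_{x\text{ occupied}}\Big(\lVert x\rVert+\kappa\,\mathbb 1\{x+u(x)\text{ is occupied}\}\Big),\qquad \kappa=\frac1{6d^2},\tag{2}$$

with $V=\infty$ when there is no particle.

THEOREM 2 (Drift inequality). *Assume (1). There are constants $\theta,C\in(0,\infty)$, depending only on $d$ and $\rho$, such that $W=\exp(\theta V)$ satisfies*

$$L_0W\le C-\theta^2W$$

*at every configuration with at least one particle.*

*Earlier work.* When $\rho=\varepsilon=0$, the particles form the annihilating branching process studied by Sudbury (1990) and by Bramson, Ding and Durrett (1991). The latter authors also obtained a nontrivial stationary distribution when particles die spontaneously at a small rate. The general scheme of deducing survival from linear spread, through blocks and oriented percolation, goes back to Bramson and Durrett (1988) and Durrett (1991).

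Lanchier and Neuhauser follow this scheme. They construct a tagged particle, estimate its speed and its transverse fluctuations, steer it through nested cubes, and count its excursions. They then localize the graphical representation, compare with dependent percolation, and perturb. Unequal rates in $d=1$ require a second analysis, of the rightmost particle.

Our proof also uses blocks, but it follows no particle over time. One generator computation replaces all the trajectory estimates in both cases. A product rule then handles the perturbation and the dependence between blocks together, with no graphical representation and no comparison theorem. Apart from basic Markov process theory, the only result quoted is that independent oriented percolation has critical value less than one.

Several ingredients have precedents. The moves in Table 1 below are adapted from the tagged particle of Lanchier and Neuhauser, and the indicator in (2) corresponds to the vanishing of their gap process. Correcting the position of an extreme particle by a function of nearby sites is a method used by Ziezold and Grillenberger (1988) and Sudbury (1999). The exponential of the uncorrected distance serves as a Lyapunov function for the Fredrickson–Andersen model in Blondel et al. (2013), Proposition 4.1. The induction in Lemma 3.2 is the usual duality for oriented percolation.

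Section 2 establishes Theorem 2, and Section 3 derives Theorem 1 from it.

**2. Proof of Theorem 2.** Fix a configuration with at least one particle. Only finitely many transitions change $V$, and under $L_0$ none removes the last particle, so $L_0W$ is a finite sum. Let $x$ attain the minimum in (2), and write

$$u=u(x),\qquad s=\mathbb 1\{x+u\text{ is occupied}\},\qquad s'=\mathbb 1\{x+2u\text{ is occupied}\}.$$

Thus $V=\lVert x\rVert+\kappa s$. Note that $u(x+u)=u$, because passing from $x$ to $x+u$ raises the inner product with $u$ and does not raise it with any other coordinate direction.

After a transition, we can bound the new value of $V$ by evaluating the expression in (2) at any particle, which we call the *witness*. Table 1 lists some transitions, each with a witness and the resulting upper bound $\Delta$ on the increment of $V$.

TABLE 1. *The first row has one entry for each of the $2d-1$ neighbors $y\ne x+u$ of $x$.*

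| Case | Transition | Rate | Witness | $\Delta$ |
|---|---|---|---|---|
| any $s$ | $x$ fills $y$ if $y$ is empty; $y$ empties $x$ if $y$ is occupied | $r_y\in[1-\rho,1+\rho]$ | $y$ | $\lVert y\rVert-\lVert x\rVert+\kappa(1-s)$ |
| $s=0$ | $x+u$ is filled | at most $2d(1+\rho)$ | $x$ | $\kappa$ |
| $s=1$ | $x+u$ empties $x$ | $1$ | $x+u$ | $\lVert x+u\rVert-\lVert x\rVert-\kappa(1-s')$ |
| $s=1$ | $x+u$ is emptied | between $1+s'$ and $2d$ | $x$ | $-\kappa$ |

The table contains every transition that changes $x$ or $x+u$. The remaining transitions therefore do not increase $V$. Since (1) gives $\rho<1/3$, the listed rates add up to at most $6d$. Also $|\Delta|\le2$ throughout. Let $m$ be the sum of rate times $\Delta$ over the listed transitions, and set

$$c=2\kappa-(2d-1)\rho,$$

which is positive by (1).

LEMMA 2.1. *If $x\neq0$, then $m\le-c+3d/\lVert x\rVert$.*

PROOF. Let $g=x/\lVert x\rVert$ and $\gamma=\langle g,u\rangle$. The choice of $u$ gives $\gamma\ge1/d=6d\kappa$. For any neighbor $y$ of $x$, the inequality $2\lVert x\rVert\lVert y\rVert\le\lVert x\rVert^2+\lVert y\rVert^2$ yields

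$$\lVert y\rVert-\lVert x\rVert\le\langle g,y-x\rangle+\frac1{2\lVert x\rVert}.$$

The last term contributes at most $3d/\lVert x\rVert$ to $m$. The vectors $y-x$ in the first row of the table add up to $-u$, and $|r_y-1|\le\rho$, so

$$\sum_{y\ne x+u}r_y\langle g,y-x\rangle\le-\gamma+(2d-1)\rho.$$

If $s=1$, the first, third and fourth rows give

$$m-\frac{3d}{\lVert x\rVert}\le-\gamma+(2d-1)\rho+\gamma-\kappa(1-s')-\kappa(1+s')=-c.$$

If $s=0$, the first two rows give

$$m-\frac{3d}{\lVert x\rVert}\le-\gamma+(2d-1)\rho+(4d-1)(1+\rho)\kappa\le-c,$$

because $\gamma\ge6d\kappa$ and $(4d-1)(1+\rho)\le\frac43(4d-1)\le6d-2$. $\square$

Now take $\theta=c/(28d)$, which is less than $1/2$. Since $\exp(v)-1\le v+v^2$ for $|v|\le1$, we have $\exp(\theta\Delta)-1\le\theta\Delta+4\theta^2$. Summing over the table,

$$L_0W\le\theta W\,(m+24d\theta).\tag{3}$$

If $\lVert x\rVert\ge1/\theta$, Lemma 2.1 gives $m+24d\theta\le-c+27d\theta\le-\theta$, so $L_0W\le-\theta^2W$. Otherwise $W\le\exp(1+\theta)$ and $m\le12d$, so (3) bounds $L_0W+\theta^2W$ by a constant. This proves Theorem 2.

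**3. Proof of Theorem 1.** Let $N\ge3$ be an integer, to be chosen below, and let $T=2N/\theta$. Call $z\in\mathbb Z$ *vacant* in $\eta$ if there is no particle within distance $N$ of $zNe_1$, and let $\mathcal E(\eta)$ be the set of vacant integers. We first show that integers with a nonvacant neighbor are jointly unlikely to be vacant at time $T$.

LEMMA 3.1. *For every $q\in(0,1)$, one can choose $N$ and $\varepsilon_0>0$ so that, for all $\varepsilon\le\varepsilon_0$, all configurations $\eta$ and all finite $A\subset\mathbb Z$,*

$$P_\eta\big(A\subset\mathcal E(\eta_T)\big)\le q^{k},$$

*where $k$ is the number of $z\in A$ such that $z-1$ or $z+1$ is not vacant in $\eta$.*

PROOF. Let $V_z$ and $W_z$ be the translates of $V$ and $W$ centered at $zNe_1$. For $0\le t\le T$, define

$$f_z(t,\eta)=\min\{1,\ \lambda(t)W_z(\eta)\},\qquad \lambda(t)=\exp(\theta^2t-3\theta N).$$

Note that $\exp(-3\theta N)=\lambda(0)\le\lambda(t)\le\lambda(T)=\exp(-\theta N)$. These functions have three properties.

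(a) *Boundary values.* If $z$ is vacant in $\eta$, then $V_z(\eta)>N$, so $f_z(T,\eta)=1$. If $z-1$ or $z+1$ is not vacant in $\eta$, then $V_z(\eta)\le2N+1$, so $f_z(0,\eta)\le\exp(\theta-\theta N)$.

(b) *Locality.* Particles at distance at least $3N$ from $zNe_1$ can be omitted from the minimum defining $V_z$ without changing $f_z$. Hence $f_z$ depends only on the sites within distance $3N+1$ of $zNe_1$. There are at most $(7N)^d$ such sites, and these sets are disjoint for values of $z$ that differ by at least $7$.

(c) *Drift.* With $\partial_t$ denoting the right derivative,

$$(\partial_t+L)f_z\le\beta:=C\exp(-\theta N)+4d\varepsilon(7N)^d.$$

To prove (c), note first that $L_1f_z\le4d\varepsilon(7N)^d$, by (b) and because $0\le f_z\le1$. At a point where $f_z=1$, we have $\partial_tf_z=0$ and $L_0f_z\le0$, since $f_z$ is at its maximum and is nondecreasing in $t$. At a point where $f_z<1$, the configuration has a particle, and $f_z$ equals its upper bound $\lambda W_z$. There, Theorem 2 gives

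$$(\partial_t+L_0)f_z\le\lambda(t)\,(\theta^2W_z+L_0W_z)\le C\exp(-\theta N).$$

This proves (c).

Among the $k$ integers counted in the lemma, choose a set $B$ of at least $k/7$ that are congruent modulo $7$. Let

$$F(t,\eta)=\prod_{z\in B}\big(f_z(t,\eta)+\beta(T-t)\big).$$

Each transition changes one site and therefore, by (b), at most one factor. So $\partial_t+L$ acts on this product by the Leibniz rule. The factors are nonnegative, and (c) gives $(\partial_t+L)F\le0$. Since $F$ depends on finitely many sites and is continuous and piecewise smooth in $t$, Dynkin's formula shows that $F(t,\eta_t)$ is a supermartingale. By (a),

$$P_\eta\big(A\subset\mathcal E(\eta_T)\big)\le E_\eta F(T,\eta_T)\le F(0,\eta)\le\big(\exp(\theta-\theta N)+\beta T\big)^{|B|}.$$

Recalling that $T=2N/\theta$, take first $N$ large and then $\varepsilon_0$ small so that $\exp(\theta-\theta N)+\beta T\le q^7$ for all $\varepsilon\le\varepsilon_0$. The right-hand side is then at most $q^k$. $\square$

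Now declare each point of $\mathbb Z\times\{0,1,2,\dots\}$ closed with probability $q$ and open otherwise, independently of the other points and of the process. An *open path* is a sequence of open points $(z_0,0),(z_1,1),\dots$ with $|z_{i+1}-z_i|=1$. We use the following classical fact [see Durrett (1984), Section 10]: *for small enough $q>0$, the probability $\alpha$ that an infinite open path starts at $(0,0)$ is positive.* Fix such a $q$, take $N$ and $\varepsilon_0$ from Lemma 3.1, and let $\varepsilon\le\varepsilon_0$.

For finite $A\subset\mathbb Z$ and $n\ge1$, let $h_n(A)$ be the probability that no open path with $n$ points starts in $A\times\{0\}$. Put $h_0(A)=\mathbb 1\{A=\varnothing\}$. Conditioning on level $0$ gives

$$h_{n+1}(A)=E\,h_n(A^*),\qquad\text{where } A^*=\{z\pm1:\ z\in A,\ (z,0)\text{ is open}\}.\tag{4}$$

From now on, the process starts with every site in state $ab$.

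LEMMA 3.2. *For all $n\ge0$ and all finite $A\subset\mathbb Z$, we have $P(A\subset\mathcal E(\eta_{nT}))\le h_n(A)$.*

PROOF. For $n=0$ this holds because no integer is vacant. For a fixed $\eta$, the inclusion $A^*\subset\mathcal E(\eta)$ holds exactly when $(z,0)$ is closed for each of the $k$ integers $z$ counted in Lemma 3.1. That lemma therefore reads

$$P_\eta\big(A\subset\mathcal E(\eta_T)\big)\le P\big(A^*\subset\mathcal E(\eta)\big).$$

The Markov property, the induction hypothesis applied conditionally on $A^*$, and (4) now give

$$P\big(A\subset\mathcal E(\eta_{(n+1)T})\big)\le P\big(A^*\subset\mathcal E(\eta_{nT})\big)\le E\,h_n(A^*)=h_{n+1}(A).\qquad\square$$

Take $A=\{0\}$. Since $h_n(\{0\})\le1-\alpha$, at each time $nT$ there is a particle within distance $N$ of the origin with probability at least $\alpha$. By translation invariance,

$$P(\eta_{nT}(0)=ab)\ge\alpha(2N+1)^{-d}.$$

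A particle disappears at rate at most $2d+4d\varepsilon$, so for every $t\ge0$,

$$P(\eta_t(0)=ab)\ge\alpha(2N+1)^{-d}\exp\big(-(2d+4d\varepsilon)T\big)>0.\tag{5}$$

The process is Feller on a compact state space. Hence the time averages of its law have a weak limit $\nu$ along some sequence of times tending to infinity, and any such limit is stationary [Liggett (1985), Proposition I.1.8]. The measure $\nu$ inherits translation invariance and the lower bound (5). This proves Theorem 1.

REMARK. Lanchier and Neuhauser describe and analyze the model with $2d$ neighbors, as above, but their displayed rates are written with the supremum norm. Read literally, this gives $M=3^d-1$ neighbors, and the proof covers that reading too. Nothing changes in $d=1$. For $d\ge2$ and $\phi_{ab}=\phi_{ba}$, take $\kappa=1/(2Md)$ and use the same table with $M$ in place of $2d$. The vectors $y-x$ in the first row still add up to $-u$. Up to a term $O(1/\lVert x\rVert)$, the two bounds in Lemma 2.1 become $-2\kappa$ and $-\gamma+(2M-1)\kappa\le-\kappa$. In the rest of the argument only the constants change.
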